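\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\def\hB{\mathbb B}\def\hE{\mathbb E}\def\hF{\mathbb F}\def\hL{\mathbb L}
\def\hN{\mathbb N}\def\hP{\mathbb P}\def\hQ{\mathbb Q}\def\hR{\mathbb R}
\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cJ{\mathcal J}
\def\cM{\mathcal M}\def\cR{\mathcal R}\def\1{\mathbf 1}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{conv}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{\bf Representation and Martingale Properties of\\ Convex Set-Valued Stochastic Integrals}
\author{Claude}
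\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ararat and Ma showed that a convex, square-integrably bounded set-valued stochastic integral with a countably generated integrand is a submartingale with a left-continuous modification. We turn this into a characterization. Suppose that the dimension $m$ of the Brownian motion is at least the dimension $d$ of the state space. Then a convex, square-integrably bounded adapted process is a stochastic integral if and only if it is a submartingale, its expectation is left-continuous, and some martingale runs in its relative interior. For $m<d$ the same holds when the values have codimension less than $m$. It fails for values of each dimension $1,\dots,d-m$, and one additional Brownian motion always restores it. We also give a necessary and sufficient condition for path continuity, and we find all convex integrands of a given set-valued martingale. The last result corrects the decomposability criterion of Ararat and Ma.
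\end{abstract}

\noindent{\bf Keywords.} Set-valued stochastic integral, set-valued submartingale, integral representation, martingale selection, path-regularity, extreme point.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 60H05, 60G44, 60G17, 28B20.

\section{Introduction}

A set-valued stochastic integral is the random closed set generated by a family of It\^o integrals; see \cite{Kis} for the theory and \cite{HU,Mol} for random sets and their conditional expectations. The classical versions start from a single point, so they cannot represent a set-valued martingale other than a singleton, as Zhang and Yano \cite{ZY} observed. Ararat, Ma and Wu \cite{AMW} removed this obstacle by integrating sets $\cR$ of pairs (initial value, integrand). They proved that every convex, square-integrably bounded set-valued martingale of a Brownian filtration has the form $\int_{0-}^t\cR\,dB$. Essaky, Hassani and Rhazlane \cite{EHR} extended the theory to UMD spaces.

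Most of these integrals are not martingales, and Ararat and Ma \cite{AM} studied what they are. The integral is always a submartingale. If $\cR$ is the convex hull of a countable family with dominated terminal values, it has a c\`agl\`ad modification, and a continuous one if the family is square-summable \cite[Theorem 5.14]{AM}. In the opposite direction, the closest result that we know is due to Tuyen and Luan \cite{TL}. They represent a submartingale $X$ under the hypothesis that each $X_t$ has a dense sequence of selections whose conditional expectations lie in all earlier values of $X$. Producing such selections is the main difficulty. The submartingale property extends a selection forward in time, but not backward.

We consider three questions about convex, square-integrably bounded processes in $\hR^d$, driven by an $m$-dimensional Brownian motion.

(i) Which of these processes are stochastic integrals?

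(ii) Exactly when does an integral have continuous paths?

(iii) Which integrands produce a given set-valued martingale?

Our main result, Theorem \ref{main}, concerns question (i). Three conditions are necessary: $X$ is a submartingale, $t\mapsto\hE[X_t]$ is left-continuous, and \emph{one} vector martingale lies in the relative interior of $X$. They are sufficient for all $X$ if and only if $m\ge d$. More precisely, they suffice when the values are singletons or have codimension less than $m$, and there is a counterexample in every other dimension. If one extra scalar Brownian motion is allowed, they suffice without restriction. In particular, for all $d$ and $m$, every left-continuous submartingale with nonempty interior at all times is a stochastic integral.

The proof steers the weights of a convex combination of martingales, in a very short time, from the interior martingale to a prescribed target. The Brownian motion that drives the weights is chosen so that the It\^o correction can be cancelled inside the set, which is where the codimension enters. A scalar relative of the result is Gilat's theorem \cite{Gil} that a nonnegative submartingale is, in law, the absolute value of a martingale; see \cite{PS,Bar} for constructions on an enlarged space. Martingales in the relative interior of a random set are familiar from arbitrage theory \cite{JK,Rok}. We borrow the duality used there to express the third condition through support functions alone.

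For question (ii), the criterion is right-continuity of the expectation at all stopping times (Theorem \ref{paths}). Deterministic times are not enough.

For question (iii), \cite[Theorem 5.11]{AM} states that a convex dominated integrand gives a martingale if and only if its set of terminal values is closed and decomposable. That condition is sufficient but not necessary: $\cR=[0,1]\times\{0\}$ gives the constant martingale $[0,1]$, and its terminal values are constants. We show in Theorem \ref{mart} that the integrand must approximate one specific martingale for each extreme point of the initial value. Consequently, the closed convex integrands of a martingale are all those between a smallest and a largest one, and decomposability singles out the largest.

We do not characterize unbounded or nonconvex integrals. For values of dimension $1,\dots,d-m$ in the original filtration, we obtain only a much less explicit dual criterion (Proposition \ref{dual}(ii)).

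Section \ref{s2} collects known facts, and Section \ref{s3} treats path-regularity. Section \ref{s4} constructs the martingale selections needed for the representation theorem of Section \ref{s5}. Section \ref{s6} deals with martingales.

\section{Preliminaries on Set-Valued Analysis}\label{s2}

Let $B$ be an $m$-dimensional Brownian motion on $[0,T]$ and $\hF=(\cF_t)$ its augmented filtration. Vector martingales are always taken continuous. We write $\hL^2_t$ for the separable Hilbert space of square-integrable $\cF_t$-measurable vectors in $\hR^d$.

\subsection{Convex Random Sets}

For a nonempty compact convex $C\subset\hR^d$, let $s(u,C)=\max_{x\in C}\ip{u,x}$ and $\|C\|=\max_{x\in C}|x|$. Its relative interior and its set of extreme points are $\ri C$ and $\ext C$. With $\hB$ the closed unit ball, the Hausdorff distance is $h(C,D)=\sup_{u\in\hB}|s(u,C)-s(u,D)|$. All limits of sets are Hausdorff limits. A point $x\in C$ lies outside $\ri C$ if and only if
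\begin{equation}\label{face}
\ip{u,x}=s(u,C)>-s(-u,C)\quad\text{for some }u\in\hR^d.
\end{equation}

\begin{lem}\label{bary}
Let $\mu$ be a probability measure on $C$. If $\mu(\ri C)=1$, or if $C$ is the closed convex hull of the atoms of $\mu$, then the barycenter of $\mu$ lies in $\ri C$.
\end{lem}

\begin{proof}
If \eqref{face} holds at the barycenter, then $\mu$ is carried by the proper face $\{x\in C:\ip{u,x}=s(u,C)\}$. Either hypothesis excludes this.
\end{proof}

Let $S^2_t(\Xi)$ be the set of $\xi\in\hL^2_t$ with $\xi\in\Xi$ a.s. The following facts are standard; see \cite{HU,Mol} and \cite[Section 2.2, Lemma 6.4]{AM}.

\begin{prop}\label{facts}
Let $\Xi,\Xi'$ be $\cF_t$-measurable compact convex random sets with square-integrable norms, and let $q\le t$.

(i) $S^2_t(\Xi)$ is nonempty, convex and weakly compact.

(ii) $S^2_q(\hE[\Xi|\cF_q])=\{\hE[\xi|\cF_q]:\xi\in S^2_t(\Xi)\}$ and $s(u,\hE[\Xi|\cF_q])=\hE[s(u,\Xi)|\cF_q]$.

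(iii) If $\Xi\subseteq\Xi'$ a.s. and $\hE[\Xi]=\hE[\Xi']$, then $\Xi=\Xi'$ a.s.
\end{prop}

We call a process $X$ \emph{admissible} if it is adapted, has nonempty compact convex values, and satisfies $\hE\|X_t\|^2<\infty$ for every $t$. It is a \emph{submartingale} if $X_q\subseteq\hE[X_t|\cF_q]$ a.s. for $q\le t$, and a \emph{martingale} if equality holds. Equivalently, each $s(u,X)$ is a real submartingale, respectively martingale.

\subsection{Set-Valued Stochastic Integration}

Consider the Hilbert space of pairs $(x,z)$, where $x\in\hR^d$ and $z$ is a progressive $\hR^{d\times m}$-valued process with $\hE\int_0^T|z_r|^2dr<\infty$. Put
\[
\cJ_t(x,z)=x+\int_0^tz_r\,dB_r.
\]
By It\^o's representation theorem, $\cJ_T$ is an isometry onto $\hL^2_T$. An \emph{integrand} is a nonempty set $\cR$ of pairs. It is \emph{dominated} if there is a square-integrable $\rho$ with $|\cJ_T(x,z)|\le\rho$ a.s. for each $(x,z)\in\cR$.

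A subset of $\hL^2_t$ is \emph{decomposable} if, together with $\xi$ and $\eta$, it contains $\xi\1_A+\eta\1_{A^c}$ for all $A\in\cF_t$. The integral $I_t(\cR)=\int_{0-}^t\cR\,dB$ of \cite{AMW} is the random closed set for which $S^2_t(I_t(\cR))$ is the closed decomposable hull of $\cJ_t[\cR]$. A process $X$ is \emph{representable} if, for some $\cR$, we have $X_t=I_t(\cR)$ a.s. for every $t$. We then write $X=I(\cR)$.

\begin{prop}[{\cite[Propositions 5.3 and 5.8]{AM}}]\label{int}
Let $(x^n,z^n)_{n\ge1}$ be dense in $\cR$ and let $y^n=\cJ(x^n,z^n)$. For every $t$, almost surely,
\[
I_t(\cR)=\cl\{y^n_t:n\ge1\},\qquad I_t(\co\cR)=\cl\co\{y^n_t:n\ge1\}.
\]
If $\cR$ is dominated, then $I(\co\cR)$ is an admissible submartingale.
\end{prop}

Every $\cR$ has a dense sequence, so countability is no restriction (cf. \cite{EHR}). Having fixed one, we call $\cl\co\{y^n_t(\omega):n\ge1\}$, as a function of $(t,\omega)$, the \emph{canonical version} of $I(\co\cR)$. If $\rho$ dominates $\cR$, then almost surely
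\begin{equation}\label{dom}
\sup_{n,t}|y^n_t|\le\rho^*:=\sup_t\hE[\rho|\cF_t],
\end{equation}
and $\rho^*$ is square-integrable. By Lemma \ref{bary}, the martingale
\begin{equation}\label{ybar}
\bar y:=\sum_{n\ge1}2^{-n}y^n
\end{equation}
then lies in the relative interior of the canonical version at all times.

\section{Path-Regularity of the Stochastic Integral}\label{s3}

We show that the canonical version is already regular, which allows us to evaluate it at stopping times. We use the optional section theorem \cite[Chapter IV]{DM} in this form: if $U,V$ are optional and $U_\tau\le V_\tau$ a.s. for every stopping time $\tau\le T$, then a.s. $U\le V$ on $[0,T]$.

\begin{thm}\label{paths}
Let $\cR$ be dominated, let $X$ be the canonical version of $I(\co\cR)$, and put $X^n_t=\co\{y^1_t,\dots,y^n_t\}$.

(i) Almost surely, $X$ is left-continuous with right limits, and $X_t\subseteq X_{t+}$ for all $t<T$.

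(ii) The following are equivalent:
\begin{itemize}
\item[(a)] $X$ has a modification with continuous paths;
\item[(b)] $\hE[\sup_th(X_t,X^n_t)^2]\to0$ as $n\to\infty$;
\item[(c)] $\hE[X_{(\tau+\varepsilon)\wedge T}]\to\hE[X_\tau]$ as $\varepsilon\downarrow0$, for every stopping time $\tau\le T$.
\end{itemize}

(iii) These conditions hold if the sequence $(y^n_T)$ converges a.s.
\end{thm}

\begin{proof}
(i) Fix $u$. The process $V_t=s(u,X_t)=\sup_n\ip{u,y^n_t}$ is predictable and has lower semicontinuous paths. Put $U_0=V_0$ and $U_t=\limsup_{r\uparrow t}V_r$ for $t>0$. By lower semicontinuity,
\[
U_t=\lim_{k\to\infty}\sup\{V_q:q\in\hQ\cap[0,T],\ q<t\le q+1/k\},
\]
so $U$ is predictable.

Let $\tau\le T$ be a stopping time and let $L_t=\hE[V_\tau|\cF_t]$. By optional sampling and continuity, a.s. $\ip{u,y^n_{t\wedge\tau}}\le L_t$ for all $n$ and $t$. Hence $V\le L$ on $[0,\tau]$, and $U_\tau\le L_\tau=V_\tau$. The section theorem gives $U\le V$. Together with lower semicontinuity, this makes $V$ left-continuous.

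As a submartingale, $V$ has right limits along the rationals. By left-continuity these are true right limits, and lower semicontinuity gives $V_t\le V_{t+}$. Now let $u$ run over a countable dense set. By \eqref{dom} the functions $s(\cdot,X_t)$ are $\rho^*$-Lipschitz, so all the limits are uniform in $u\in\hB$. This proves (i).

(ii) By (i), a continuous modification is indistinguishable from $X$. So (a) implies (b) by Dini's theorem and \eqref{dom}, and it implies (c) by dominated convergence. Under (b), the decreasing sequence $\sup_th(X_t,X^n_t)$ tends to zero a.s., which gives (a). Assume (c) and set $V_{T+}=V_T$. The process $(V_{t+})$ is optional, dominates $V$, and satisfies $\hE[V_{\tau+}]=\hE[V_\tau]$ for all $\tau$. By the section theorem it equals $V$, and (a) follows.

(iii) We have
\[
h(X_t,X^n_t)\le\sup_{i>n}|y^i_t-y^n_t|\le\hE\Big[\sup_{i>n}|y^i_T-y^n_T|\,\Big|\,\cF_t\Big].
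\]
Doob's inequality and dominated convergence give (b).
\end{proof}

The condition $\sum_n\hE|y^n_T|^2<\infty$ of \cite[Theorem 5.14(ii)]{AM} implies domination and $y^n_T\to0$ a.s., so it is a special case of (iii). The first example below shows that no weaker bound on the norms alone suffices. The second shows that convexity is needed in (i).

\begin{eg}
Let $d=1$, and let $a_n\in(0,1]$ satisfy $\sum a_n^2=\infty$. Let $y^n_T$ be a function of the increment of $B^1$ over $[2^{-n}T,2^{1-n}T]$ that equals $\pm1$ with probability $a_n^2/2$ each and vanishes otherwise. Its $\hL^2$-norm is $a_n$. Then $X_0=\{0\}$, while the Borel--Cantelli lemma gives $X_t=[-1,1]$ for $t>0$.
\end{eg}

\begin{eg}
Let $t_n$ increase strictly to $T$, and let $\cR$ consist of the pairs with terminal values $y^n_T=\operatorname{sgn}(B^1_{t_{n+1}}-B^1_{t_n})$. Then $I_{t_n}(\cR)\subseteq\{-1,0,1\}$. At the midpoints $q_n$ of $[t_n,t_{n+1}]$, the variables $y^n_{q_n}$ are independent and uniform on $(-1,1)$. Thus $I_{q_n}(\cR)$ meets $[1/4,3/4]$ infinitely often, and no modification of $I(\cR)$ has a left limit at $T$.
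\end{eg}

\section{Martingale Selections of Set-Valued Submartingales}\label{s4}

Throughout this section, $X$ is an admissible submartingale. For $q\in[0,T]$, let $\cM_q$ be the set of martingales $(N_r)_{r\in[q,T]}$ with $N_r\in X_r$ a.s. for every $r\in[q,T]$. Through terminal values, $\cM_q$ is a closed convex subset of $S^2_T(X_T)$.

\subsection{Selections Starting at a Given Time}

Forward extension is a compactness argument of a familiar kind; compare \cite{Hess} and \cite[Lemma 3.1]{TL}.

\begin{lem}\label{forward}
For every $\xi\in S^2_q(X_q)$ there is $N\in\cM_q$ with $N_q=\xi$.
\end{lem}

\begin{proof}
For $r\in[q,T]$, the set
\[
C_r=\{\eta\in S^2_T(X_T):\hE[\eta|\cF_q]=\xi,\ \hE[\eta|\cF_r]\in X_r\text{ a.s.}\}
\]
is bounded, closed and convex, hence weakly compact. Let $q=r_0<\dots<r_k=T$ and $\xi_0=\xi$. By Proposition \ref{facts}(ii) we can choose successively $\xi_i\in S^2_{r_i}(X_{r_i})$ with $\hE[\xi_i|\cF_{r_{i-1}}]=\xi_{i-1}$. Then $\xi_k\in\bigcap_iC_{r_i}$. By the finite intersection property, some $\eta$ lies in every $C_r$. Take $N_r=\hE[\eta|\cF_r]$.
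\end{proof}

Choose a dense sequence $(N^{q,n})_n$ in $\cM_q$ and put
\[
Y^q_t=\cl\co\{N^{q,n}_t:n\ge1\},\quad t\in[q,T].
\]
Every $N\in\cM_q$ satisfies $N_t\in Y^q_t$ a.s. Hence $Y^q_t\subseteq Y^{q'}_t\subseteq X_t$ a.s. for $q\le q'\le t$. The process $Y:=Y^0$ is the canonical version of the integral of the convex integrand
\[
\cR^X=\{(x,z):\cJ(x,z)\in\cM_0\},
\]
and $Y_0=X_0$ by Lemma \ref{forward}. Any integrand that represents $X$ is contained in $\cR^X$. So $X$ is representable if and only if $X_t=Y_t$ a.s. for every $t$.

\begin{lem}\label{approx}
Suppose that $r\mapsto\hE[X_r]$ is left-continuous at $t>0$, and let $q_k\uparrow t$ with $q_k<t$. Then $X_t=\cl\bigcup_kY^{q_k}_t$ a.s.
\end{lem}

\begin{proof}
The right side is a compact convex random set $Z\subseteq X_t$. By Lemma \ref{forward}, each point of $\hE[X_{q_k}]$ equals $\hE[N_t]$ for some $N\in\cM_{q_k}$, and so lies in $\hE[Z]$. Letting $k\to\infty$ gives $\hE[X_t]\subseteq\hE[Z]$. Apply Proposition \ref{facts}(iii).
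\end{proof}

\subsection{Steering a Convex Combination of Martingales}

It remains to reach the selections that start at time $q$ by selections that start at time $0$. The next lemma is the key step.

\begin{lem}\label{steer}
Let $q<t\le T$ and $A\in\cF_q$. Let $(G_r)_{r\in[q,T]}$ be a square-integrable martingale with values in $\hR^{d\times n}$. Let $\Delta\subset\hR^n$ be bounded, open and convex, let $\alpha$ be $\cF_q$-measurable with values in $\Delta$, and let $\gamma\in\Delta$. Assume one of the following:

(a) $\rank G_q>d-m$ on $A$;

(b) every entry of $G$ has zero covariation with the last coordinate of $B$.

\noindent Then there are continuous adapted $\Delta$-valued processes $\lambda^j$, $j\in\hN$, on $[q,T]$ such that $\lambda^j_q=\alpha$, each $G\lambda^j$ is a martingale, and
\[
\liminf_{j\to\infty}|\lambda^j_t-\gamma|=0\quad\text{a.s. on }A.
\]
\end{lem}

\begin{proof}
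Put $v=\gamma-\alpha$. Since $v$ is bounded and $\cF_q$-measurable, we can write $d(G_rv)=\sigma_r\,dB_r$, where $\sigma$ is predictable, $\hR^{d\times m}$-valued, and $\hE\int_q^T|\sigma_r|^2dr<\infty$.

\smallskip
{\it Step 1: choice of the noise.} We find a stopping time $\tau\in[q,t]$ with $\tau>q$ on $A$, a predictable unit vector $\kappa$ in $\hR^m$, and a predictable $b$ in $\hR^n$ with $\int_q^T|b_r|^2dr<\infty$ a.s., such that
\begin{equation}\label{cancel}
G_rb_r=\sigma_r\kappa_r,\qquad q<r\le\tau.
\end{equation}
Under (b), the last column of $\sigma$ can be taken to be zero, and we choose $\tau=t$, $\kappa=e_m$, $b=0$.

Assume (a). Write $H^+$ for the Moore--Penrose inverse, which is a Borel function of $H$, and $\|H\|$ for the operator norm. Let $P=G_q^+G_q$ be the orthogonal projection onto $(\ker G_q)^\perp$ and let $c=1/(2+2\|G_q^+\|)$. Then $|G_qx|\ge2c|x|$ on the range of $P$. Set
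\[
\tau=\inf\{r\ge q:\|G_r-G_q\|\ge c\}\wedge t\ \text{ on }A,\qquad\tau=q\ \text{ on }A^c.
\]
For $q<r\le\tau$, the matrix $H_r=G_rP$ vanishes on $\ker P$ and satisfies $|H_rx|\ge c|x|$ on the range of $P$. Hence $\ker H_r=\ker P$, $\rank H_r=\rank G_q$, and $\|H_r^+\|\le1/c$.

The $d\times m$ matrix $(\mathrm{Id}-H_rH_r^+)\sigma_r$ has rank at most $d-\rank G_q<m$, so its kernel is nontrivial. Let $\kappa_r$ be the first nonzero column of the orthogonal projection onto this kernel, normalized to length one. Put $b_r=H_r^+\sigma_r\kappa_r$. This vector lies in the range of $P$, so
\[
G_rb_r=H_rH_r^+\sigma_r\kappa_r=\sigma_r\kappa_r,\qquad|b_r|\le|\sigma_r|/c.
\]
Outside $(q,\tau]$ put $\kappa=e_m$ and $b=0$. Both processes are predictable.

\smallskip
{\it Step 2: construction of the weights.} Define
\[
\beta_r=\int_q^r\ip{\kappa_\ell,dB_\ell},\qquad\psi_r=\int_q^rb_\ell\,d\ell.
\]
By L\'evy's theorem, $\beta$ is a scalar Brownian motion started at time $q$. Let
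\[
\eta=\frac{\min\{\operatorname{dist}(\alpha,\Delta^c),\operatorname{dist}(\gamma,\Delta^c)\}}{2(1+|v|)}>0.
\]
By convexity, $\alpha+\theta v+w\in\Delta$ whenever $-\eta\le\theta\le1$ and $|w|\le\eta$. Put
\begin{align*}
\tau_j&=\inf\{r\ge q:j\beta_r\notin(-\eta,1)\text{ or }j|\psi_r|\ge\eta\}\wedge\tau,\\
\lambda^j_r&=\alpha+j\beta_{r\wedge\tau_j}v-j\psi_{r\wedge\tau_j}.
\end{align*}
Then $\lambda^j$ stays in $\Delta$. The product rule gives
\[
d(G_r\lambda^j_r)=(dG_r)\lambda^j_r+j\1_{\{r\le\tau_j\}}\big(G_rv\,d\beta_r-G_rb_r\,dr+\sigma_r\kappa_r\,dr\big).
\]
The two drift terms cancel by \eqref{cancel}. Thus $G\lambda^j$ is a local martingale. It is bounded by a constant multiple of $\sup_r\|G_r\|$, so it is a square-integrable martingale.

\smallskip
{\it Step 3: the target is approached almost surely.} For $k\in\hN$ and $j^{-2}\le T-q$, let $E_{j,k}$ be the event that $j\beta$ hits $1$ before $-1/k$ and no later than time $q+j^{-2}$. By scaling, $\hP(E_{j,k})$ is positive and does not depend on $j$. So $\limsup_jE_{j,k}$ has positive probability. This event belongs to the germ $\sigma$-algebra of $\beta$ at time $q$, and Blumenthal's law shows that its probability is one.

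Fix $\omega\in A$ that lies in $\limsup_jE_{j,k}$ for all $k$, and choose $k$ with $1/k<\eta(\omega)$. By the Cauchy--Schwarz inequality,
\[
\sup_{q\le r\le q+j^{-2}}j|\psi_r|\le\varepsilon_j:=\Big(\int_q^{q+j^{-2}}|b_r|^2dr\Big)^{1/2}\longrightarrow0.
\]
For large $j$ we have $\varepsilon_j<\eta$ and $q+j^{-2}<\tau$. For the infinitely many such $j$ with $\omega\in E_{j,k}$, the time $\tau_j$ is the first time that $j\beta$ hits $1$. For these $j$ we get $|\lambda^j_t-\gamma|=j|\psi_{\tau_j}|\le\varepsilon_j$.
\end{proof}

Let $W$ be a scalar Brownian motion independent of $B$, defined on an extension of the probability space. Then $X$ is also an admissible submartingale in the filtration of $(B,W)$. Let $\widehat Y$ be the analogue of $Y$ in that filtration.

\begin{prop}\label{restart}
Let $y\in\cM_0$ and $q<t$. Almost surely on $\{y_q\in\ri X_q\}$, the following hold.

(i) If $\dim X_q=0$ or $\dim X_q>d-m$, then $Y^q_t\subseteq Y_t$.

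(ii) In all cases, $Y^q_t\subseteq\widehat Y_t$.
\end{prop}

\begin{proof}
Replacing $X$ by $X-y$, we may assume $y=0$. Then $0\in X_r$ a.s. for every $r$. Hence $\cM_q$ is stable under multiplication by indicators of sets in $\cF_q$. Moreover, an element of $\cM_q$ that vanishes at time $q$ extends by zero to an element of $\cM_0$. Fix $N\in\cM_q$. It suffices to prove $N_t\in Y_t$, respectively $N_t\in\widehat Y_t$, on the relevant event.

(i) The martingale $N\1_{\{X_q=\{0\}\}}$ vanishes at time $q$, which settles the case $\dim X_q=0$. Let
\[
A=\{0\in\ri X_q,\ \dim X_q>d-m\}
\]
and replace $N$ by $N\1_A$. Let $\Pi$ be the orthogonal projection onto the linear span of $X_q$. It is $\cF_q$-measurable, as one sees by orthonormalizing a pointwise dense sequence of selections. On $A$, let $\delta$ be the largest number of the form $1/k$ such that $\pm\delta\Pi e_i\in X_q$ for $i=1,\dots,d$. Off $A$, put $\delta=1$. Lemma \ref{forward} provides $N^{\pm i}\in\cM_q$ with $N^{\pm i}_q=\pm\delta\Pi e_i\1_A$.

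Let $n=2d+1$, let $G$ have the columns $N,N^{+1},N^{-1},\dots,N^{+d},N^{-d}$, and let
\[
\Delta=\Big\{\lambda\in(0,\infty)^n:\sum_i\lambda_i<1\Big\}.
\]
Since $X_r$ is convex and contains $0$, we have $G_r\Delta\subseteq X_r$ a.s. Also, $\rank G_q=\dim X_q$ on $A$. Give the columns the initial weights
\[
\alpha_0=\frac{\delta}{2n(\delta+|N_q|)},\qquad\alpha_{\pm i}=\frac1{2n}\mp\frac{\alpha_0\ip{N_q,e_i}}{2\delta}.
\]
These are positive with sum at most $1/2$, so $\alpha\in\Delta$. Furthermore, $G_q\alpha=\alpha_0(N_q-\Pi N_q)=0$.

For $\gamma\in\Delta$, take $\lambda^j$ from Lemma \ref{steer}(a). Each $G\lambda^j$ belongs to $\cM_q$ and vanishes at time $q$. Hence $G_t\lambda^j_t\in Y_t$ a.s. Since $Y_t$ is closed, $G_t\gamma\in Y_t$ a.s. on $A$. Letting $\gamma\to(1,0,\dots,0)$ along a sequence gives $N_t\in Y_t$ a.s. on $A$.

(ii) Construct $G$ and $\alpha$ in the same way with $A=\{0\in\ri X_q\}$. As $G$ is an $\hF$-martingale, it has zero covariation with $W$. Apply Lemma \ref{steer}(b) to the Brownian motion $(B,W)$ and conclude as before.
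\end{proof}

\section{Integral Representation of Set-Valued Submartingales}\label{s5}

\subsection{The Representation Theorem}

For an admissible process $X$, consider the following conditions.
\begin{itemize}
\item[(R1)] $X$ is a submartingale.
\item[(R2)] The function $t\mapsto\hE[X_t]$ is left-continuous on $(0,T]$.
\item[(R3)] There is a martingale $y$ with $y_t\in\ri X_t$ a.s. for every $t\in[0,T]$.
\end{itemize}

\begin{lem}\label{enlarge}
For an $\hF$-adapted admissible $X$, none of these conditions changes if independent Brownian coordinates are added to $B$.
\end{lem}

\begin{proof}
Conditional expectations of $\cF_T$-measurable variables are the same in both filtrations. This settles (R1), (R2), and the passage of (R3) to the larger filtration. Conversely, let $\hat y$ satisfy (R3) in the larger filtration. Then $y_t:=\hE[\hat y_T|\cF_t]=\hE[\hat y_t|\cF_t]$ is an $\hF$-martingale. The conditional law of $\hat y_t$ given $\cF_t$ is carried by $\ri X_t$, so $y_t\in\ri X_t$ by Lemma \ref{bary}.
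\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $X$ be an admissible process in $\hR^d$.

(i) If $X$ is representable, then (R1)--(R3) hold.

(ii) Conversely, (R1)--(R3) imply $X=I(\cR^X)$, provided that
\begin{equation}\label{codim}
\hP\{1\le\dim X_q\le d-m\}=0\quad\text{for all $q$ in a dense subset of }[0,T].
\end{equation}

(iii) Without any assumption on dimensions, (R1)--(R3) hold if and only if $X$ is representable with respect to $(B,W)$, where $W$ is one independent scalar Brownian motion.

(iv) For every integer $k$ with $1\le k\le d-m$, there is a continuous admissible process of constant dimension $k$ that satisfies (R1)--(R3) and is not representable.

In particular, (R1)--(R3) characterize the representable processes among all admissible ones if and only if $m\ge d$.
\end{thm}

\begin{proof}
(i) Let $X=I(\cR)$. Then $\|X_T\|$ dominates $\cR$, and $X=I(\co\cR)$ because $X$ is convex. Proposition \ref{int} gives (R1). Theorem \ref{paths}(i) and \eqref{dom} give (R2). The martingale \eqref{ybar} gives (R3).

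(ii) We know that $Y_0=X_0$. For $t>0$, choose $q_k\uparrow t$ in the dense set, with $q_k<t$. Proposition \ref{restart}(i), applied to the martingale in (R3), gives $Y^{q_k}_t\subseteq Y_t$ a.s. By Lemma \ref{approx}, $X_t\subseteq Y_t\subseteq X_t$ a.s.

(iii) If (R1)--(R3) hold, the same argument with Proposition \ref{restart}(ii) gives $X_t=\widehat Y_t$ a.s. The converse follows from (i) and Lemma \ref{enlarge}.

(iv) In $\hR^d=\hR^{1+m}\times\hR^{k-1}\times\hR^{d-m-k}$, let
\[
X_t=\{\lambda(1,B_t):|\lambda|\le1+t\}\times[-1,1]^{k-1}\times\{0\}.
\]
If $u'$ is the first block of $u$, then $s(u,X_t)$ equals $(1+t)|\ip{u',(1,B_t)}|$ plus a constant. So (R1) and (R2) hold, and $y=0$ gives (R3).

The first block of any element of $\cM_0$ has the form $(\lambda,\lambda B)$, where $\lambda$ and $\lambda B$ are martingales. By the product rule, $\lambda$ has zero covariation with every coordinate of $B$. By It\^o's representation theorem it is constant, so $|\lambda_t|=|\lambda_0|\le1$. Hence $Y_t\ne X_t$ for $t>0$.

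Finally, \eqref{codim} is vacuous when $m\ge d$, and (iv) applies with $k=1$ when $m<d$.
\end{proof}

If $X_0=\{0\}$, all pairs in $\cR^X$ have initial value $0$. So the theorem also describes the admissible generalized Aumann--It\^o integrals of \cite{Kis}.

\begin{eg}
None of the three conditions can be omitted, even for deterministic intervals. The process $[t-T,T-t]$ violates only (R1), and $\1_{[T/2,T]}(t)[-1,1]$ violates only (R2). The process $[0,t]$ violates only (R3), since a nonnegative martingale started at $0$ vanishes.
\end{eg}

\begin{eg}
Let $Z$ be any nonnegative square-integrable submartingale with left-continuous mean. By Theorem \ref{main}(ii) with $y=0$, the process $Z_t\hB$ is representable for all $d$ and $m$. In particular, the deterministic ball $t\hB$ is a stochastic integral, and an integral can jump at a dense set of times.

Now take $Z_t=\1_{\{\tau<t\}}$, where $\tau$ is the first time that $B^1$ hits $1$. This integral has a continuous expectation but no modification with continuous paths. So stopping times are needed in Theorem \ref{paths}(ii)(c). The example also shows that the conclusion of \cite[Corollary 4.8]{AM} must be read as continuity at each fixed time, and not as continuity of paths.
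\end{eg}

\subsection{Existence of an Interior Martingale}

Condition (R3) can fail only if the dimension of $X$ goes up.

\begin{cor}\label{solid}
Let $X$ be an admissible submartingale. Suppose that, almost surely, its path is left-continuous and $t\mapsto\dim X_t$ is nonincreasing. Then (R2) and (R3) hold. In particular, for all $d$ and $m$, a left-continuous admissible submartingale that a.s. has nonempty interior at all $t\in[0,T]$ is representable.
\end{cor}

\begin{proof}
The bound $\|X_t\|\le\hE[\|X_T\|\,|\cF_t]$ gives uniform integrability, hence (R2). For (R3), Lemma \ref{enlarge} lets us assume $m\ge d$. Let $y^n=N^{0,n}$, and let $\bar y\in\cM_0$ be given by \eqref{ybar}. Fix $\omega$ outside a null set, so that:
\begin{itemize}
\item $X$ and $Y$ are left-continuous, $X_0=Y_0$, and $\bar y_t\in\ri Y_t$ for all $t$;
\item $Y^q_t\subseteq Y^{q'}_t\subseteq X_t$ for rational $q\le q'\le t$;
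\item the conclusions of Lemma \ref{approx}, and of Proposition \ref{restart}(i) with $y=\bar y$, hold at rational times.
\end{itemize}
Let $\tau=\sup\{t:X=Y\text{ on }[0,t]\}$. By left-continuity, $X_\tau=Y_\tau$.

Suppose that $\tau<T$, and put $k=\dim X_\tau$. Some $k+1$ of the points $y^n_\tau$ are affinely independent. By continuity they remain so on an interval $[\tau,\tau+\varepsilon]$. For rational $q$ in this interval, $Y_q\subseteq X_q$ and $\dim Y_q\ge k\ge\dim X_q$. Thus the two sets have the same affine hull, and $\bar y_q\in\ri Y_q\subseteq\ri X_q$. Proposition \ref{restart}(i) and Lemma \ref{approx} now give $X_t=Y_t$ for rational $t\in(\tau,\tau+\varepsilon)$. Left-continuity extends this to $(\tau,\tau+\varepsilon]$, contrary to the definition of $\tau$.

Hence $X=Y$, and $\bar y$ satisfies (R3). The last assertion follows from Theorem \ref{main}(ii).
\end{proof}

In general, (R3) can be read off the support function. For $\zeta\in\hL^2_T$, define
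\[
p(\zeta)=\inf\Big\{\sum_{i=1}^k\hE[s(\zeta_i,X_{t_i})]:k\in\hN,\ t_i\in[0,T],\ \zeta_i\in\hL^2_{t_i},\ \sum_{i=1}^k\zeta_i=\zeta\Big\}.
\]
If $X$ is viewed as a bid--ask spread, this is the least expected cost of buying $\zeta$ in instalments. The first condition below is then of the no-free-lunch type studied in \cite{JK}.

\begin{prop}\label{dual}
Let $X$ be an admissible submartingale.

(i) Condition (R3) holds if and only if, for all $t$ and all $\zeta\in\hL^2_t$,
\begin{equation}\label{nfl}
\hE[s(\zeta,X_t)]+p(-\zeta)=0\quad\Longrightarrow\quad s(\zeta,X_t)+s(-\zeta,X_t)=0\ \text{ a.s.}
\end{equation}

(ii) For any $d$ and $m$, the process $X$ is representable if and only if
\[
\hE[s(u,X_t)]=\sup\sum_jp(u\1_{A_j})\quad\text{for all $t$ and all }u\in\hR^d,
\]
where the supremum is over finite $\cF_t$-measurable partitions $(A_j)$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{pmax}
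p(\zeta)=\max_{y\in\cM_0}\hE\ip{\zeta,y_T}.
\end{equation}
For $y\in\cM_0$ and a decomposition $\zeta=\sum_i\zeta_i$, we have
\[
\hE\ip{\zeta,y_T}=\sum_i\hE\ip{\zeta_i,y_{t_i}}\le\sum_i\hE[s(\zeta_i,X_{t_i})].
\]
Hence $\hE\ip{\zeta,y_T}\le p(\zeta)\le\hE[|\zeta|\,\|X_T\|]$, and $p$ is a finite continuous sublinear functional. By the Hahn--Banach theorem, for given $\zeta$ there is $\eta\in\hL^2_T$ with $\hE\ip{\cdot,\eta}\le p$ and equality at $\zeta$. Testing with $u\1_A$ for $A\in\cF_t$ shows that $\hE[\eta|\cF_t]\in X_t$ a.s. This proves \eqref{pmax}.

(i) By \eqref{pmax}, the premise of \eqref{nfl} says that $\ip{\zeta,y_t}=s(\zeta,X_t)$ a.s. for every $y\in\cM_0$. Under (R3), the conclusion follows from \eqref{face}.

Conversely, let $\bar y=\sum_n2^{-n}N^{0,n}$, and suppose that $A=\{\bar y_t\notin\ri X_t\}$ has positive probability. By measurable selection there is an $\cF_t$-measurable $\zeta$, zero off $A$ and of unit length on $A$, with
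\[
\ip{\zeta,\bar y_t}=s(\zeta,X_t)>-s(-\zeta,X_t)\quad\text{on }A.
\]
The equality forces $\ip{\zeta,N^{0,n}_t}=s(\zeta,X_t)$ for every $n$. By density it holds for all elements of $\cM_0$, so \eqref{nfl} fails.

(ii) By \eqref{pmax}, each sum is at most $\hE[s(u,Y_t)]$. Partitioning according to the first index that attains $\max_{n\le k}\ip{u,N^{0,n}_t}$ gives a sum at least as large as the expectation of this maximum. Letting $k\to\infty$, we see that the supremum equals $\hE[s(u,Y_t)]$. Apply Proposition \ref{facts}(iii) to $Y_t\subseteq X_t$.
\end{proof}

\section{The Integrands of a Set-Valued Martingale}\label{s6}

Let $M$ be an admissible martingale. By Proposition \ref{facts}(ii),
\[
\cR^M=\{(x,z):\cJ_T(x,z)\in S^2_T(M_T)\}.
\]
We need a form of Olech's lemma \cite{Ole,AR}, and include its short proof.

\begin{lem}\label{olech}
For $x\in\ext M_0$, there is a unique $\xi^x\in S^2_T(M_T)$ with mean $x$. If $\eta^n\in S^2_T(M_T)$ and $\hE[\eta^n]\to x$, then $\eta^n\to\xi^x$ in $\hL^2_T$.
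\end{lem}

\begin{proof}
A selection $\xi^x$ with mean $x$ exists by Proposition \ref{facts}(ii). For $A_n\in\cF_T$, put $a_n=\hE[(\eta^n-\xi^x)\1_{A_n}]$. By decomposability, both $x+a_n$ and $\hE[\eta^n]-a_n$ lie in $M_0$. So every limit point $a$ of the bounded sequence $(a_n)$ satisfies $x\pm a\in M_0$, which forces $a=0$. Take for $A_n$ the set where a given coordinate of $\eta^n-\xi^x$ is positive, and then the set where it is negative. This gives convergence in $\hL^1$, and domination by $\|M_T\|$ gives it in $\hL^2$. Constant sequences give uniqueness.
\end{proof}

Write $\xi^x=\cJ_T(x,z^x)$ and put $\cE^M=\{(x,z^x):x\in\ext M_0\}$.

\begin{thm}\label{mart}
For an admissible martingale $M$ and any integrand $\cR$,
\begin{equation}\label{sandwich}
I(\co\cR)=M\quad\Longleftrightarrow\quad\cE^M\subseteq\cl\cR\subseteq\cR^M.
\end{equation}
Consequently, for dominated $\cR$, the integral $I(\co\cR)$ is a martingale if and only if $\cl\cJ_T[\cR]$ contains every selection of $I_T(\co\cR)$ whose mean is an extreme point of $\hE[I_T(\co\cR)]$.
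\end{thm}

\begin{proof}
Let $I(\co\cR)=M$. Then $\cR$ is contained in the closed set $\cR^M$. The set $C$ of initial values in $\cR$ is bounded, and $M_0=\cl\co C=\co\cl C$. Hence each $x\in\ext M_0$ is the limit of points $x^n$ with $(x^n,z^n)\in\cR$. Lemma \ref{olech} gives $(x^n,z^n)\to(x,z^x)$.

Conversely, assume the two inclusions and put $X=I(\co\cR)$. The second inclusion gives $X_t\subseteq M_t$. The first then gives $X_0=\co\ext M_0=M_0$. As in \cite[Theorem 6.7]{AM}, the submartingale property yields
\[
M_0=X_0\subseteq\hE[X_t]\subseteq\hE[M_t]=M_0.
\]
So $X_t=M_t$ a.s. by Proposition \ref{facts}(iii).

For the last assertion, take $M_t=\hE[I_T(\co\cR)|\cF_t]$. The second inclusion in \eqref{sandwich} is then automatic.
\end{proof}

The last corollary shows that the necessity part of \cite[Theorem 5.11]{AM} fails for some closed convex integrand of every martingale that is not a singleton.

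\begin{cor}
Let $M$ be an admissible martingale and put $\cR^M_{\min}=\cl\co\cE^M$.

(i) A closed convex $\cR$ satisfies $I(\cR)=M$ if and only if $\cR^M_{\min}\subseteq\cR\subseteq\cR^M$. Among these integrands, only $\cR^M$ has a decomposable set of terminal values.

(ii) $\cR^M_{\min}=\cR^M$ if and only if $M$ is singleton-valued.

(iii) $M=I(\co\cR)$ for some finite $\cR$ if and only if $M_0$ is a polytope. In that case $\cE^M$ is the smallest such $\cR$.
\end{cor}

\begin{proof}
Parts (i) and (iii) follow from \eqref{sandwich}. For the second claim in (i), note that a closed decomposable $\cJ_T[\cR]$ equals $S^2_T(I_T(\cR))$ by the definition of the integral.

For (ii), put $S=S^2_T(M_T)$. If $M_0$ is a singleton, then so is $S$ by Lemma \ref{olech}. Hence $M$ is singleton-valued and the two integrands agree.

Otherwise, fix $x_0\in\ri M_0$, and let $\xi$ be an extreme point of the nonempty weakly compact convex set $\{\xi\in S:\hE[\xi]=x_0\}$. We claim that $\xi$ is extreme in $S$. Suppose that $\xi\pm\eta\in S$ with $\eta\ne0$. As $\cF_T$ has no atoms, we can split $\{\eta\ne0\}$ into $d+1$ sets of positive probability. By linear dependence there is a function $f$, constant on each of them, with $|f|\le1$, $f\eta\ne0$ and $\hE[f\eta]=0$. Then $\xi\pm f\eta$ lie in $S$ and have mean $x_0$, a contradiction.

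If $S$ were the closed convex hull of $\{\xi^x:x\in\ext M_0\}$, Milman's converse to the Krein--Milman theorem would put $\xi$ in the weak closure of that set. Then $x_0\in\cl\ext M_0$. This is impossible, because $\cl\ext M_0$ lies in the relative boundary of $M_0$.
\end{proof}

\end{document}
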